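\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\jp[1]{\langle #1\rangle}
\renewcommand\Re{\operatorname{Re}}

\begin{document}

\title{The threshold for analyticity of attractors of dissipative-dispersive equations of Kuramoto--Sivashinsky type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Attractors of the periodic equation $u_t+uu_{x_1}+Pu=0$ are known to be real analytic when the dissipative part of $P$ has order $\gamma>1$, and this bound has been conjectured to be optimal. We show that the correct condition is $\gamma\ge1$. For every $\gamma<1$ we construct smooth steady states of Gevrey order exactly $1/\gamma$. We also exhibit a globally regular equation, dissipative of every order less than one, whose global attractor is not analytic. Dispersion lowers the threshold: if the full symbol has order $\beta$, analyticity holds as soon as $\beta+\gamma\ge2$.
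\end{abstract}

\section{Introduction}

This paper deals with the spatial regularity of the long-time dynamics of
\begin{equation}\label{eq}
\partial_tu+u\,\partial_1u+Pu=f,\qquad x\in\T^d=(\R/2\pi\mathbb Z)^d .
\end{equation}
Here $u$ is real valued and $f=f(x)$ is real analytic, possibly zero. The operator $P$ is a Fourier multiplier whose symbol $\lambda_k=\overline{\lambda_{-k}}$ grows at most polynomially. The class \eqref{eq} contains the Kuramoto--Sivashinsky equation, its dispersive variants for liquid films, and the weakly damped Korteweg--de Vries and Benjamin--Ono equations. We assume that, for some $c_0>0$ and $k_0\ge1$,
\begin{equation}\label{hyp}
\Re\lambda_k\ge c_0|k|^\gamma,\qquad |\lambda_k|\ge c_0|k|^\beta\qquad\text{for }|k|\ge k_0 .
\end{equation}
The exponent $\gamma\ge0$ is the \emph{order of dissipation}. One may always take $\beta=\gamma$, and a larger $\beta$ expresses dispersion. Finitely many modes may be unstable.

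Each point of a global attractor lies on a bounded solution defined for all $t\in\R$. We ask when such solutions are analytic in $x$. The following heuristic suggests the answer. Let $d=1$, and suppose that $u=0$ and $u_x=-\kappa<0$ at some point. A wave sitting there has its frequency multiplied by $e^{\kappa t}$, while it is damped at the rate $|k|^\gamma$. It therefore reaches the frequency $k$ with amplitude
\begin{equation}\label{heur}
\exp\big(-|k|^\gamma/(\gamma\kappa)\big),
\end{equation}
which is exponentially small only if $\gamma\ge1$. A dispersive wave, however, does not stay at the point of compression. We turn these two observations into proofs as follows.
\begin{itemize}
\item With dispersion, we bound the time derivatives of all orders in a Gevrey class, and we convert them into space derivatives through the equation.
\item Without dispersion, we find steady states with positive Fourier coefficients, so that no cancellation can improve on \eqref{heur}.
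\end{itemize}

\subsection{Previous works}

Estimates with a time-dependent Gevrey multiplier go back to Foias and Temam \cite{FT}. Analyticity for the Kuramoto--Sivashinsky equation was proved by Collet, Eckmann, Epstein and Stubbe \cite{CEES}, and for a nonlocal analogue by Granero-Belinch\'on and Hunter \cite{GH}. The general class \eqref{eq}, with $f=0$, was studied by Akrivis, Papageorgiou and Smyrlis \cite{APS} and by Ioakim and Smyrlis \cite{IS}.

The best results for this class are those of Evripidou and Smyrlis \cite{ES}, in every dimension, and of Papageorgiou, Smyrlis and Tomlin \cite{PST}. They state that the attractor, if it exists, is analytic whenever $\gamma>1$. Both papers suggest, on numerical grounds, that this bound is optimal. In \cite{PST} the expectation is that analyticity fails in general for $\gamma\le1$.

For the fractal Burgers equation, Kiselev, Nazarov and Shterenberg \cite{KNS} proved global regularity and analyticity when $\gamma=1$, and blow-up when $\gamma<1$. Global regularity persists slightly below $\gamma=1$, as shown by Dabkowski, Kiselev, Silvestre and Vicol \cite{DKSV}. Gevrey smoothing under supercritical dissipation is known for the quasi-geostrophic equation \cite{BMS,Li}. Such smoothing estimates leave open whether an attractor is more regular than they predict.

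For $\gamma=0$ there is no smoothing in finite time. Nevertheless, Oliver and Titi \cite{OT} proved analyticity of the attractor for the weakly damped one-dimensional Schr\"odinger equation. Goubet \cite{Gou} did the same for the Korteweg--de Vries equation, whose attractor was known to be smooth \cite{MR}. Hale and Raugel \cite{HR} obtained spatial regularity of compact invariant sets from their regularity in time, for semilinear equations whose nonlinearity loses no derivatives.

\subsection{Main results}

Let $\Lambda$ be the multiplier with symbol $|k|$. Solutions are understood in the sense of distributions.

\begin{thm}\label{T1}
Assume \eqref{hyp} with $0\le\gamma\le1$ and $\beta+\gamma\ge2$. Let $u$ solve \eqref{eq} on $\R\times\T^d$, and suppose that one of the following holds:
\begin{itemize}
\item[(i)] $\gamma>0$ and $u\in L^\infty(\R;H^s)$ for some $s>\frac d2+1-\gamma$;
\item[(ii)] $\gamma=0$, $d=1$ and $u\in L^\infty(\R;H^s)$ for all $s$.
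\end{itemize}
Then there are $\sigma,C>0$, which depend on $u$ only through upper bounds for finitely many of these norms, such that
$$\sup_{t\in\R}\|e^{\sigma\Lambda}u(t)\|_{L^2}\le C .$$
\end{thm}

Taking $\beta=\gamma=1$, we see that dissipation of order one is enough. To show that nothing less is enough, let $\Pi$ be a positive measure on $(0,\infty)$ with $\int\min(1,s)\,\Pi(ds)<\infty$, and put
\begin{equation}\label{bern}
m(\xi)=\int_0^\infty(1-e^{-s\xi})\,\Pi(ds).
\end{equation}
These are the Bernstein functions with $m(0)=0$ and $m(\xi)=o(\xi)$ at infinity. They include $\xi^\gamma$ for $0<\gamma<1$, for which $\Pi([s,\infty))=s^{-\gamma}/\Gamma(1-\gamma)$. We consider the following nonlocal version of the Burgers--Sivashinsky equation \cite{Goo}:
\begin{equation}\label{BS}
\partial_tu+u\,\partial_xu+m(\Lambda)u=\mu u,\qquad x\in\T,\qquad\int_\T u\,dx=0 .
\end{equation}
The zero solution is linearly unstable exactly when $\mu>m(1)$.

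\begin{thm}\label{T2}
For every $m$ of the form \eqref{bern} and every $\mu>m(1)$, equation \eqref{BS} has a bounded steady solution
$$u_*(x)=-\sum_{k\ge1}a_k\sin kx,\qquad a_k>0,$$
which is not real analytic. If $m(\xi)=\xi^\gamma$ with $0<\gamma<1$, and $\mu-1$ is small enough, then $u_*\in C^\infty(\T)$ and
\begin{equation}\label{exact}
\limsup_{k\to\infty}\frac{\log a_k}{k^\gamma}=-\frac1{\gamma\,|u_*'(0)|}.
\end{equation}
\end{thm}

Thus \eqref{heur} is correct, constant included. For $m(\xi)=\xi^\gamma$, however, large smooth solutions may form shocks, whereas \cite{ES,PST} assume that a global attractor exists. The next example satisfies that assumption too.

\begin{thm}\label{T3}
Let
$$m(\xi)=\int_0^1\xi^\theta\,d\theta=\frac{\xi-1}{\log\xi},\qquad\mu>1,$$
so that \eqref{hyp} holds for every $\gamma<1$. Then \eqref{BS} is globally well posed for mean-zero data in $H^2(\T)$ and has a compact global attractor. The attractor is bounded in every Gevrey class of order greater than one. It contains the function $u_*$ of Theorem \ref{T2}, which is not real analytic.
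\end{thm}

\begin{rem}
Theorems \ref{T1} and \ref{T3} settle the question raised in \cite{ES,PST}: a lower bound of order $\gamma$ on the dissipation forces analyticity if and only if $\gamma\ge1$. The conjectured failure does occur for $\gamma<1$, but not for $\gamma=1$. The restriction to mean zero is immaterial. If one sets $\lambda_0=1$, the mean decays and is removed by passing to a moving frame.
\end{rem}

\begin{rem}
Theorem \ref{T1} requires no regularity of $\lambda_k$ in $k$. Case (ii) covers $\lambda_k=\delta+ik|k|^{\beta-1}$ for all $\delta>0$ and $\beta\ge2$. For smooth bounded trajectories, it thus extends Goubet's theorem from $\beta=3$ down to the Benjamin--Ono equation. Conversely, adding $ik$ to the symbol in Theorem \ref{T3} turns $u_*$ into a travelling wave. Hence the conclusion of Theorem \ref{T1} fails whenever $\gamma<1$ and $\beta\le1$. We do not decide the dispersive range $1<\beta<2-\gamma$.
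\end{rem}

We now comment on the proofs. The case $\gamma=1$ is an adaptation of known Gevrey estimates. For $\gamma<1$, the $N$-th time derivative of $u$ solves the linearized equation with leading source $N\partial_1(\partial_tu\,\partial_t^{N-1}u)$. Damping recovers a fraction $\gamma$ of the space derivative in this source. By the equation, the rest costs $(1-\gamma)/\beta$ time derivatives. This gives Gevrey order $2-\gamma$ in time when $\beta=2-\gamma$, which is exactly what analyticity in space requires. The passage from time to space is in the spirit of \cite{HR}, but here the nonlinearity loses a derivative.

For Theorem \ref{T2}, we show that the inviscid Burgers flow and the linear flow both preserve a compact convex set of functions with completely monotone Fourier coefficients. These functions are continuous superpositions of poles on a vertical line, like the finite sums in \cite{TFH}. We solve for the complex characteristics by a fixed point argument familiar from free probability \cite{Bi,BB}. Theorem \ref{T3} uses in addition the method of moduli of continuity \cite{KNV,Ki,DKSV}.

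Section 2 contains the Gevrey smoothing estimate, and Section 3 proves Theorem \ref{T1}. The steady states are constructed in Section 4. Theorems \ref{T2} and \ref{T3} are proved in Sections 5 and 6.

\section{Preliminary}

We write $\jp k=1+|k|$, $\|v\|_s^2=\sum_k\jp k^{2s}|\hat v_k|^2$ and $(v|v')=\sum_k\hat v_k\overline{\hat v'_k}$. The letters $c$ and $C$ denote positive constants which may change from line to line.

In this section $0<\gamma\le1$. For $s,\sigma\ge0$, $K_1\le\infty$ and $K_2<\infty$, set
$$\rho(r)=\min(r,K_2)^\gamma,\qquad \varphi(r)=\big(1+\min(r,K_1)\big)^se^{\sigma\rho(r)},\qquad V_k=\varphi(|k|)\,|\hat u_k| .$$

\begin{lem}\label{tri}
Suppose that $u$ is smooth, or that $K_1<\infty$ and $u\in H^{s_0}$ with $s_0>d/2$. Then
$$\big|(u\partial_1u\,|\,\varphi(\Lambda)^2u)\big|\le C_s\sum_{\substack{k+l+j=0\\ |j|\le|l|\le|k|}}(1+\sigma|l|^\gamma)\,|j|\,e^{\sigma\rho(|j|)}|\hat u_j|\,V_lV_k .$$
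\end{lem}

\begin{proof}
Write $\varphi_k=\varphi(|k|)$. The trilinear series for the left side converges absolutely. In the second case it is bounded by $C\|\hat u\|_{\ell^1}\|u\|_{1/2}^2$. After symmetrization its symbol is a constant multiple of
$$k_1\varphi_k^2+l_1\varphi_l^2+j_1\varphi_j^2=k_1(\varphi_k^2-\varphi_l^2)-j_1(\varphi_l^2-\varphi_j^2).$$
We may assume $|j|\le|l|\le|k|$ and $l\ne0$, so that $|k|\le2|l|$. The symbol is then at most $2|k|\varphi_k^2\log(\varphi_k/\varphi_l)+|j|\varphi_k\varphi_l$ in modulus. It remains to use
$$\log\frac{\varphi_k}{\varphi_l}\le\frac{|j|}{|l|}(s+\sigma|l|^\gamma),\qquad \varphi_k\le2^se^{\sigma\rho(|j|)}\varphi_l .\qedhere$$
\end{proof}

\begin{prop}\label{gev}
Assume the first inequality in \eqref{hyp}, and let $s_0>\frac d2+1-\gamma$ and $T,R>0$. There are $\sigma,C>0$ such that every solution of \eqref{eq} on $[0,T]$ with $\sup_t\|u(t)\|_{s_0}\le R$ satisfies
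$$\|e^{\sigma\Lambda^\gamma}u(T)\|_0\le C.$$
\end{prop}

\begin{proof}
Put $E=\sum V_k^2$ and $D=\sum\jp k^\gamma V_k^2$. In both steps below, the energy identity for $E$ follows by summing the equations for the Fourier coefficients. This is justified by the absolute convergence just noted and, for the linear term, by monotone convergence.

\underline{\textit{Step 1: Sobolev regularity.}} Take $\sigma=0$, $s>0$ and $K_1<\infty$. Choose $\theta$ with $\max(0,\frac d2+1-s_0)<\theta<\gamma$. In Lemma \ref{tri} we have $|j|\le\jp j^{1-\theta}\jp l^{\theta/2}\jp k^{\theta/2}$, and $\sum\jp j^{1-\theta}|\hat u_j|\le CR$. Hence
$$E'+2cD\le C\sum_k\jp k^\theta V_k^2+C\le cD+C .$$
H\"older's inequality gives $E^{1+\gamma/(2s)}\le R^{\gamma/s}D$. Therefore $E(t)\le C(1+t^{-2s/\gamma})$, uniformly in $K_1$. So $u$ is bounded in every $H^s$ on $[T/2,T]$.

\underline{\textit{Step 2: Gevrey regularity.}} Fix $s>\frac d2+1$ and take $K_1=\infty$. Choose $c$ so that $\sum\Re\lambda_kV_k^2\ge2cD-CE$. Let $\sigma(t)=c(t-t_1)$ on $[t_1,T]$, where $t_1\ge T/2$. If $T-t_1$ is small, then $\|\varphi(\Lambda)f\|_0\le C$, and Lemma \ref{tri} gives
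$$\tfrac12E'+cD\le CE^{1/2}(E+\sigma D)+C(E+1).$$
Step 1 bounds $E(t_1)$. A continuity argument now gives $E(T)\le E(t_1)+1$, provided $T-t_1$ is small enough in terms of that bound. All constants are independent of $K_2$, and we let $K_2\to\infty$.
\end{proof}

\section{Uniform bounds on derivatives of all orders}

We now prove Theorem \ref{T1}. For $\gamma=1$ it follows from Proposition \ref{gev}, applied on each interval $[t-1,t]$.

Let $0\le\gamma<1$. Decreasing $\beta$, we may assume that
$$\beta=2-\gamma\in(1,2].$$
By Proposition \ref{gev} or by assumption (ii), $u$ is bounded in every $H^s$. By the equation, so is each $v_n=\partial_t^nu$. Fix $\ell\ge2$ with $|\lambda_k|\le C\jp k^\ell$, and set
$$[v]_s=\sup_{t_0\in\R}\Big(\int_{t_0}^{t_0+1}\|v(t)\|_s^2\,dt\Big)^{1/2},\qquad \cL v=\partial_tv+\partial_1(uv)+Pv .$$
Let $r=\gamma/2$ if $\gamma>0$, and $r=-1/2$ if $\gamma=0$.

\begin{lem}\label{lin}
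If $v$ is real and $v,\partial_tv\in L^\infty(\R;H^s)$ for all $s$, then
$$[v]_r\le C\big([\cL v]_{r-\gamma}+[v]_{r-\ell}\big).$$
\end{lem}

\begin{proof}
If $\gamma>0$, we use $|(\partial_1(uv)|v)|\le\frac12\|\partial_1u\|_{L^\infty}\|v\|_0^2$.

If $\gamma=0$, this bound is too weak, and we work in $H^{-1/2}(\T)$. Put $\chi(k)=k/\jp k$. Since $u$ is real,
$$\Re\big(\partial_x(uv)\,\big|\,(1+\Lambda)^{-1}v\big)=\frac i2\sum_{k,l}\big(\chi(k)-\chi(l)\big)\hat u_{k-l}\hat v_l\overline{\hat v_k}.$$
Distinguishing equal and opposite signs of $k$ and $l$, one finds
$$|\chi(k)-\chi(l)|\le\frac{2\jp{k-l}^2}{\jp k\jp l}.$$
The sum is therefore at most $C\|v\|_{-1}^2$.

In both cases the transport term is controlled by a norm of order less than $r$. By \eqref{hyp} and interpolation,
$$\frac d{dt}\|v\|_{r-\gamma/2}^2+c\|v\|_r^2\le C\big(\|\cL v\|_{r-\gamma}^2+\|v\|_{r-\ell}^2\big).$$
Gronwall's inequality, started from $t=-\infty$, bounds $\sup_t\|v\|_{r-\gamma/2}$ by the right side of the lemma. Integration over unit intervals completes the proof.
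\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\Theta\ge1$ be a constant to be chosen, and define
$$M_{n,j}=[v_n]_{r+j},\qquad S_{n,j}=\sup_t\sum_k\jp k^{j+1}|\widehat{v_n}(t,k)|,\qquad G_{n,j}=\Theta^n(n+j)!\,(n!)^{\beta-1},$$
$$X_N=\max\Big\{1,\max_{n+j\le N}\frac{M_{n,j}}{G_{n,j}}\Big\},\qquad Y_N=\max\Big\{1,\max_{n+j\le N}\frac{S_{n,j}}{G_{n,j}}\Big\}.$$
These quantities are finite, and $Y_0$ does not depend on $\Theta$. With $q=d+3$, Sobolev embedding in $t$ and $x$ gives $S_{n,j}\le C(M_{n,j+q-1}+M_{n+1,j+q-1})$. Hence
\begin{equation}\label{YX}
Y_i\le C\Theta\,(1+i)^{q+1}X_{i+q}.
\end{equation}
It suffices to show that $X_N$ grows at most geometrically. Indeed, \eqref{YX} then gives $S_{0,j}\le C^{j+1}j!$, which is the assertion. For $N\ge2$ we write
$$Q_N=\sum_{1\le i\le N/2+1}Y_{i+1}X_{N-i}.$$

\underline{\textit{Step 1: Products.}} For $|s|\le1$, Peetre's and Young's inequalities give
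$$\|ab\|_s\le\|a\|_s\sum_k\jp k|\hat b_k|.$$
Expand $\partial_t^n(u^2)$ by Leibniz' formula, and expand $\jp{k+l}^j\le(\jp k+\jp l)^j$ by the binomial formula. The term with indices $(n',j')$ has $[\cdot]_r$ norm at most $\binom n{n'}\binom j{j'}S_{n',j'}M_{n-n',j-j'}$, and the roles of the two factors may be exchanged. Moreover,
$$\binom n{n'}\binom j{j'}\frac{G_{n',j'}G_{n-n',j-j'}}{G_{n,j}}=\binom n{n'}^{2-\beta}\binom j{j'}\binom{n+j}{n'+j'}^{-1}.$$
By Vandermonde's identity, the sum of these numbers over $n'+j'=i$ is at most $1$. We place the factor of lower order in the norm $S$ and obtain, for $n+j=N$,
\begin{equation}\label{prod}
[\partial_t^n(u^2)]_{r+j}\le2G_{n,j}\sum_{0\le i\le N/2}Y_iX_{N-i}.
\end{equation}

\underline{\textit{Step 2: Time derivatives.}} For $N\ge2$,
$$\cL v_N=-\frac12\,\partial_1\sum_{i=1}^{N-1}\binom Niv_iv_{N-i}.$$
Since $r-\gamma+1=r+\beta-1\in[0,1]$, it follows that
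$$[\cL v_N]_{r-\gamma}\le\sum_{1\le i\le N/2}\binom NiS_{i,0}\,[v_{N-i}]_{r+\beta-1}.$$
For $n<N$, interpolation gives
$$[v_n]_{r+\beta-1}\le M_{n,0}^{2-\beta}M_{n,1}^{\beta-1}\le N^{\beta-1}G_{n,0}X_{n+1}.$$
The factor $N^{\beta-1}$ is compensated exactly, because
$$\binom NiG_{i,0}G_{N-i,0}=\binom Ni^{1-\beta}G_{N,0}\le N^{1-\beta}G_{N,0}.$$
Treating the term $i=1$ separately, we get
$$[\cL v_N]_{r-\gamma}\le G_{N,0}\big(\Theta^{-1}S_{1,0}X_N+Q_N\big).$$
Next, $v_N=-Pv_{N-1}-\frac12\partial_1\partial_t^{N-1}(u^2)$, so \eqref{prod} gives $[v_N]_{r-\ell}\le CG_{N,0}Q_N$. The constant in Lemma \ref{lin} does not depend on $\Theta$. We may therefore fix $\Theta$ so large that
\begin{equation}\label{time}
M_{N,0}/G_{N,0}\le\tfrac12X_N+CQ_N .
\end{equation}

\underline{\textit{Step 3: Mixed derivatives.}} By \eqref{hyp}, we have $\jp k\le R+CR^{1-\beta}|\lambda_k|$ for all $k$ and all $R\ge1+k_0$. Let $n+j+1=N\ge2$. Using the equation for $Pv_n$, we find
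$$M_{n,j+1}\le RM_{n,j}+CR^{1-\beta}\big(M_{n+1,j}+[\partial_t^n(u^2)]_{r+j+1}+\|f\|_{r+j}\big).$$
Here $\|f\|_{r+j}\le F^Nj!$ for some $F\ge1$. Also,
$$\frac{G_{n,j}}{G_{n,j+1}}=\frac1N,\qquad\frac{G_{n+1,j}}{G_{n,j+1}}\le\Theta N^{\beta-1}.$$
With $R=LN$ and $L\ge1+k_0$, inequality \eqref{prod} yields
$$M_{n,j+1}/G_{n,j+1}\le LX_{N-1}+CL^{1-\beta}\big((\Theta+Y_0)X_N+Q_N+F^N\big).$$
Since $\beta>1$, we can fix $L$ so that the coefficient of $X_N$ is at most $\frac12$. Together with \eqref{time} and $X_{N-1}\le Q_N$, this gives $X_N\le C(Q_N+F^N)$. By \eqref{YX},
\begin{equation}\label{rec}
X_N\le CF^N+C\sum_{1\le i\le N/2+1}i^{q+1}X_{i+q+1}X_{N-i}.
\end{equation}

\underline{\textit{Step 4: Induction.}} Put $p=q+3$ and $N_1=2q+6$. We claim that, for suitable $C_1$ and $B\ge1$,
$$X_N\le C_1B^{(N-N_1)_+}(1+N)^{-p}.$$
Choose $C_1$ so that this holds for $N\le N_1$. If $N>N_1$, all the indices on the right of \eqref{rec} are smaller than $N$. Furthermore, $1+N-i\ge N/2$ and
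$$(i+q+1-N_1)_++(N-i-N_1)_+\le N-N_1-1 .$$
The induction hypothesis therefore gives
$$X_N\le CF^N+CC_1^2B^{N-N_1-1}(1+N)^{-p}\sum_{i\ge1}i^{-2}.$$
The induction closes if $B$ is large enough, independently of $N$. All constants involve only finitely many Sobolev norms of $u$.
\end{proof}

\section{Steady states with positive Fourier coefficients}

From now on $d=1$, and we work with $w=-u$. Equation \eqref{BS} becomes
$$\partial_tw=w\partial_xw+\mu w-m(\Lambda)w.$$
Let $\Sigma=\{z\in\mathbb C:0<\Re z<\pi\}$. For $M>0$, let $\cK_M$ be the set of holomorphic functions $w$ on $\Sigma$ which are real on $(0,\pi)$ and satisfy
\begin{equation}\label{K}
0\le\Re w(z)\le M(\pi-\Re z)\ \text{ on }\Sigma,\qquad w'\ge-M\ \text{ on }(0,\pi).
\end{equation}
This set is convex. By Montel's theorem it is compact for locally uniform convergence.

We identify $w$ with the odd $2\pi$-periodic extension of $w|_{(0,\pi)}$, and we write $w=\sum_{k\ge1}a_k(w)\sin kx$. The $a_k$ are continuous on $\cK_M$ and separate points, so they determine its topology. The periodic extension is continuous at $\pi$ and has a nonnegative jump at $0$. Hence $w'\ge-M$ holds on $\T$ in the sense of distributions.

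\begin{lem}\label{rep}
A holomorphic function $w$ on $\Sigma$, real on $(0,\pi)$, satisfies the first condition in \eqref{K} if and only if
\begin{equation}\label{poles}
w(z)=\frac12\int_0^\infty\frac{\sin z}{\cosh y-\cos z}\,h(y)\,dy\qquad\text{with }0\le h\le2M .
\end{equation}
In that case $a_k(w)=\int_0^\infty e^{-ky}h(y)\,dy$.
\end{lem}

\begin{proof}
We have
$$\frac{\sin z}{\cosh y-\cos z}=\frac12\Big(\cot\frac{z-iy}2+\cot\frac{z+iy}2\Big).$$
The real part of the integral in \eqref{poles} at $z=x+i\eta$ is therefore
$$\frac1{2\pi}\int_\R\frac{\sin x}{\cosh(\eta-y)-\cos x}\,\frac\pi2h(|y|)\,dy .$$
This is the Poisson integral in $\Sigma$ of the boundary values $\frac\pi2h(|y|)$ on the left side and $0$ on the right side. It equals $M(\pi-x)$ when $h=2M$, which proves sufficiency.

Conversely, $\Re w$ is bounded, harmonic and even in $\eta$. It is thus the Poisson integral of boundary values of this form. Since $w$ is real on $(0,\pi)$, it is determined by $\Re w$. The last assertion follows from
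$$2\sum_{k\ge1}e^{-ky}\sin kx=\frac{\sin x}{\cosh y-\cos x}.\qedhere$$
\end{proof}

\begin{lem}\label{heat}
For $t\ge0$, the operator $e^{t(\mu-m(\Lambda))}$ maps $\cK_M$ continuously into $\cK_{Me^{\mu t}}$.
\end{lem}

\begin{proof}
There is a probability measure $\nu_t$ on $[0,\infty)$ with $e^{-tm(\xi)}=\int e^{-s\xi}\nu_t(ds)$; see \cite[Chapter 5]{SSV}. So $e^{-tm(\Lambda)}$ replaces $h$ by $h*\nu_t$, which preserves $0\le h\le2M$. It is also an average of convolutions with Poisson kernels, so it preserves $w'\ge-M$. Continuity is clear on the coefficients.
\end{proof}

For $k\ge1$, put
\begin{equation}\label{N}
N_k(w)=-\frac k\pi\int_0^\pi w^2\cos kx\,dx=\frac k4\sum_{i+j=k}a_ia_j-\frac k2\sum_{j\ge1}a_ja_{j+k}.
\end{equation}

\begin{lem}\label{burg}
For $t\ge0$ there is a continuous map $B_t:\cK_M\to\cK_{M/(1+tM)}$ such that
$$a_k(B_tw)=a_k(w)+\int_0^tN_k(B_\tau w)\,d\tau .$$
\end{lem}

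\begin{proof}
Given $z\in\Sigma$, we solve $\zeta=z+tw(\zeta)$ for $\zeta\in\Sigma$. The solutions are the fixed points of
$$\Phi(\zeta)=\frac{z+tw(\zeta)+tM\zeta}{1+tM}.$$
By \eqref{K},
$$\frac{\Re z}{1+tM}\le\Re\Phi\le\pi-\frac{\pi-\Re z}{1+tM}.$$
So $\Phi$ maps $\Sigma$ into a strip $\{\varepsilon<\Re\zeta<\pi-\varepsilon\}$, where $\varepsilon>0$ does not depend on $w$. Put $\kappa=\pi/(\pi-2\varepsilon)>1$. The hyperbolic density of this strip is $\kappa/\cos(\kappa(x-\frac\pi2))$, which is at least $\kappa$ times that of $\Sigma$. By the Schwarz--Pick lemma, $\Phi$ contracts the hyperbolic metric of $\Sigma$ by the factor $1/\kappa$.

Hence there is a unique fixed point $\zeta$. It depends continuously on $w$, it is real when $z$ is real, and $|\Phi'(\zeta)|<1$. In particular $1-tw'(\zeta)\neq0$, and this number is positive for real $z$. By the implicit function theorem, $\zeta$ is holomorphic in $z$ and smooth in $t$.

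Define $W(t,z)=B_tw(z)=w(\zeta)$. Then
$$0\le\Re W\le M(\pi-\Re z-t\Re W),$$
and for real $z$,
$$\partial_zW=\frac{w'(\zeta)}{1-tw'(\zeta)}\ge-\frac M{1+tM}.$$
Thus $B_tw\in\cK_{M/(1+tM)}$. The map $B_t$ is continuous for pointwise convergence, and hence continuous by compactness.

Finally, $\partial_tW=W\partial_zW$. Multiply by $\sin kx$ and integrate over $(0,\pi)$. There are no boundary terms, since $W$ is bounded on this interval.
\end{proof}

\begin{prop}\label{steady}
If $\mu>m(1)$, there is a nonzero $w\in\cK_\mu$ such that
\begin{equation}\label{st}
\big(m(k)-\mu\big)a_k(w)=N_k(w)\qquad\text{for all }k\ge1 .
\end{equation}
\end{prop}

\begin{proof}
\underline{\textit{Step 1: A lower bound for the first mode.}} Let $w\in\cK_M$ with $M=2\mu$, and suppose $\alpha=a_1(w)>0$. Note that $\alpha\le2M$. Since $1-2e^{-y}\cos x+e^{-2y}\ge\sin^2x$, formula \eqref{poles} gives
\begin{equation}\label{sin}
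w(x)\le\alpha/\sin x\qquad\text{on }(0,\pi).
\end{equation}
Put $x_1=(\alpha/2M)^{1/2}\le1$. For $x\le x_1$ we have $w(x)\le w(x_1)+Mx_1\le C\sqrt\alpha$. Using \eqref{sin} for $x\ge x_1$, we obtain
$$N_1(w)\ge-\frac1\pi\int_0^{\pi/2}w^2\,dx\ge-C_1\alpha^{3/2},$$
where $C_1$ depends only on $\mu$.

Fix $\varepsilon\in(0,\mu)$ with $C_1\sqrt\varepsilon\le\mu-m(1)$. By Lemma \ref{burg}, the inequality $a_1(w)\ge\varepsilon$ implies
$$a_1(B_tw)\ge\varepsilon e^{-(\mu-m(1))t}.$$

\underline{\textit{Step 2: Fixed points of the splitting scheme.}} Let $\tau>0$ be so small that $M_\tau=(e^{\mu\tau}-1)/\tau$ lies in $[\mu,2\mu]$. Note that
$$\frac{e^{\mu\tau}M_\tau}{1+\tau M_\tau}=M_\tau.$$
By Lemmas \ref{heat} and \ref{burg} and Step 1, the continuous map $e^{\tau(\mu-m(\Lambda))}B_\tau$ sends the set
$$\{w\in\cK_{M_\tau}:a_1(w)\ge\varepsilon\}$$
into itself. This set is compact and convex, and it contains $\mu(\pi-z)$. The Schauder--Tychonoff theorem gives a fixed point $w_\tau$. It satisfies
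\begin{equation}\label{disc}
\frac{e^{\tau(m(k)-\mu)}-1}\tau\,a_k(w_\tau)=\frac1\tau\int_0^\tau N_k(B_tw_\tau)\,dt .
\end{equation}

\underline{\textit{Step 3: The limit.}} Along a sequence $\tau\to0$, the $w_\tau$ converge to some $w\in\cK_\mu$ with $a_1(w)\ge\varepsilon$. For $t\le\tau$,
$$|a_j(B_tw_\tau)-a_j(w_\tau)|\le Cj\tau,\qquad0\le a_j(B_tw_\tau)\le4\mu/j .$$
Hence $B_tw_\tau\to w$ in $L^2$, uniformly for $t\le\tau$. Passing to the limit in \eqref{disc} gives \eqref{st}.
\end{proof}

\section{The proof of Theorem \ref{T2}}

Let $w$ be given by Proposition \ref{steady}, and set $u_*=-w$. By \eqref{st}, $u_*$ is a steady solution of \eqref{BS}. By Lemma \ref{rep}, the sequence $a_k=a_k(w)$ is positive and decreasing. Write $A_p=\sum_kk^pa_k$.

Suppose for the moment that $w$ is smooth. Let $\phi$ have polynomial growth, and put $\psi(\xi)=\xi\phi(\xi)$. Multiplying \eqref{st} by $\phi(k)$ and summing, we get
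\begin{equation}\label{master}
\sum_k\big(m(k)-\mu\big)\phi(k)a_k=\frac14\sum_{i,j\ge1}a_ia_j\big[\psi(i+j)-\psi(|i-j|)\big].
\end{equation}
For odd $n\ge3$, the binomial formula gives
$$(i+j)^{n+1}-(i-j)^{n+1}\ge2(n+1)(i^nj+ij^n).$$
The choice $\phi(\xi)=\xi^n$ therefore yields
\begin{equation}\label{mom}
(n+1)A_1A_n\le\sum_km(k)k^na_k .
\end{equation}

\underline{\textit{Step 1: Failure of analyticity.}} Suppose that $w$ is analytic. Then $A_n\le C^nn^n$ for $n\ge1$. Given $\varepsilon>0$, we have $m(k)\le\varepsilon k+C_\varepsilon$. So \eqref{mom} implies
$$A_{n+1}\ge\frac{nA_1}{2\varepsilon}A_n$$
for all large odd $n$. Since $A_{n+1}^2\le A_nA_{n+2}$, we get $A_{n+2}\ge(nA_1/2\varepsilon)^2A_n$. By Stirling's formula,
$$\liminf_{n\text{ odd}}\frac{A_n^{1/n}}n\ge\frac{A_1}{2e\varepsilon}.$$
As $\varepsilon$ is arbitrary and $A_1>0$, this is a contradiction.

For the rest of the section, $m(\xi)=\xi^\gamma$ and $\eta=\mu-1\in(0,1]$.

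\underline{\textit{Step 2: Smoothness.}} Equation \eqref{st} for $k=1$ reads $\sum a_ja_{j+1}=2\eta a_1$. In particular $a_2\le2\eta$. For $k=2$ it gives
$$\tfrac12a_1^2\le a_2+\sum_ja_ja_{j+2}\le2\eta+2\eta a_1 .$$
Thus $a_1\le C\sqrt\eta$.

On $(0,\pi)$, consider
$$J(x)=\frac{w(x)}{\sin x}=\frac12\int_0^\infty\frac{h(y)\,dy}{\cosh y-\cos x}.$$
This function is positive and decreasing, so $w'\le J$. Also $J(0+)=A_1$, and $J(x)\le4J(2x)$ for $x<\pi/2$.

The function $e^{-s\Lambda}w$ is obtained from \eqref{poles} by replacing $\cosh y$ with $\cosh(y+s)$. Hence $w-e^{-s\Lambda}w$ is nonnegative on $(0,\pi)$, and it is $O(\min(1,s))$ locally uniformly there. The steady equation can thus be written pointwise as
$$w\,(w'+\mu)=\int_0^\infty\big(w-e^{-s\Lambda}w\big)\,\Pi(ds)\qquad\text{on }(0,\pi).$$
Let $x<\pi/2$ and $s\ge2x$. Then $\cosh(y+s)\ge\cosh y+2x^2$ and $\cos x-\cos2x\le2x^2$. It follows that $e^{-s\Lambda}w(x)\le J(2x)\sin x$. Keeping only these values of $s$ and dividing by $w(x)$, we find
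$$J(x)+\mu\ge\frac{(2x)^{-\gamma}}{\Gamma(1-\gamma)}\Big(1-\frac{J(2x)}{J(x)}\Big).$$
Consequently, with $C_2$ depending only on $\gamma$,
$$J(x)-J(2x)\le C_2\,x^\gamma J(2x)\big(J(2x)+1\big).$$

Choose $x_0\le1$ with $2C_2\sum_{j\ge1}(2^{-j}x_0)^\gamma\le\frac12$. By \eqref{sin}, $J(x_0)\le a_1/\sin^2x_0$, which is at most $\frac12$ if $\eta$ is small. By induction, $J(2^{-j}x_0)\le1$ for all $j$. Hence $A_1\le1$.

Since $a_k$ decreases, this implies $a_k\le2/k^2$. So $w\in H^s$ for all $s<3/2$, and Proposition \ref{gev} applies. It shows that $w$ is smooth and that
$$\sigma_*:=\sup\Big\{\sigma:\sum_ke^{\sigma k^\gamma}a_k<\infty\Big\}=-\limsup_{k\to\infty}\frac{\log a_k}{k^\gamma}$$
is positive. Since $A_1=|u_*'(0)|$, it remains to prove that $\sigma_*=1/(\gamma A_1)$.

\underline{\textit{Step 3: The upper bound for $\sigma_*$.}} By \eqref{mom} and H\"older's inequality,
$$(n+1)A_1A_n\le A_{n+\gamma}\le A_n^{1-\gamma/2}A_{n+2}^{\gamma/2}.$$
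Thus $A_{n+2}\ge((n+1)A_1)^{2/\gamma}A_n$ for odd $n\ge3$, and
$$\liminf_{n\text{ odd}}\frac{A_n^{\gamma/n}}n\ge\frac{A_1}e.$$
On the other hand, if $0<\sigma<\sigma_*$, then
$$A_n\le C\sup_kk^ne^{-\sigma k^\gamma}\le C\Big(\frac n{e\gamma\sigma}\Big)^{n/\gamma}.$$
Comparing the two bounds gives $\sigma_*\le1/(\gamma A_1)$.

\underline{\textit{Step 4: The lower bound for $\sigma_*$.}} Let $\sigma>0$ satisfy $\gamma\sigma A_1<1$ and $\gamma\sigma<\sigma_*$. In \eqref{master} take $\phi(\xi)=\exp(\sigma\min(\xi,K)^\gamma)$. Then $\psi'(\xi)\le(1+\gamma\sigma\xi^\gamma)\phi(\xi)$, and by concavity
$$\phi(i+j)\le\phi(i)\,e^{\gamma\sigma ji^{\gamma-1}}.$$
The right side of \eqref{master} is therefore at most $\sum_ib_i\phi(i)a_i$, where
$$b_i=\sum_{j\le i}ja_j\big(1+\gamma\sigma(i+j)^\gamma\big)e^{\gamma\sigma ji^{\gamma-1}}.$$
For $j\le i$ we have $ji^{\gamma-1}\le j^\gamma$. Since $\gamma\sigma<\sigma_*$, dominated convergence gives
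$$b_i/i^\gamma\to\gamma\sigma A_1<1.$$
So $k^\gamma-\mu-b_k\ge1$ beyond some index which does not depend on $K$. It follows that $\sum\phi(k)a_k$ is bounded uniformly in $K$, whence $\sigma\le\sigma_*$.

We have shown that $\sigma_*\ge\min\{\sigma_*/\gamma,\,1/(\gamma A_1)\}$. As $0<\sigma_*<\infty$ and $\gamma<1$, this forces $\sigma_*\ge1/(\gamma A_1)$. This proves \eqref{exact} and completes the proof of Theorem \ref{T2}. \qed

\section{The proof of Theorem \ref{T3}}

Now $m(\xi)=\int_0^1\xi^\theta d\theta$. It has the form \eqref{bern}, and $m(1)=1$. Since $m\ge0$, the classical energy method shows that \eqref{BS} is locally well posed in $H^2$, and that solutions continue as long as they stay bounded in $H^2$. By Proposition \ref{gev}, they are smooth for $t>0$.

The operator $m(\Lambda)$ is nonnegative at a point of maximum. Hence $g(t)=\max_x\partial_xu$ satisfies $g'\le\mu g-g^2$ almost everywhere. Therefore
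\begin{equation}\label{ole}
g(t)\le\mu+\frac1t,\qquad \operatorname{osc}u(t)\le\frac12\int_\T|\partial_xu|\,dx\le2\pi\Big(\mu+\frac1t\Big).
\end{equation}

The next lemma adapts the argument of \cite{KNV,DKSV}, with a time-dependent modulus as in \cite{Ki}. We need the time $T_1$ in it to be independent of the solution.

\begin{lem}\label{mod}
For each $R>0$ there are $T_1$ and $C$ with the following property. Let $u$ be a smooth solution of \eqref{BS} on $[0,T)$ with $\operatorname{osc}u(t)\le R$. Then $u$ is bounded in $C^{1/2}$ on $[0,T)$, and $\|u(t)\|_{C^{1/2}}\le C$ for $T_1\le t<T$.
\end{lem}

\begin{proof}
\underline{\textit{Step 1: The moduli.}} Put $G(\xi)=\sqrt\xi\,m(1/\xi)$ for $\xi\le1$, and $G(\xi)=1$ for $\xi\ge1$. For $\xi<1$ we have $G=\sinh\theta/\theta$ with $\theta=\frac12\log(1/\xi)$. So $G\ge1$, $G$ is nonincreasing, and $|\xi G'|\le G/2$. For $0<\delta<1$, define
$$\omega_\delta(\xi)=\frac1{32}\int_0^\xi\frac{G(\max(\eta,\delta))}{\sqrt\eta}\,d\eta .$$
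This function is increasing and concave, and it lies between $\sqrt\xi/16$ and $G(\delta)\sqrt\xi/16$. Moreover,
\begin{equation}\label{om}
\omega_\delta(2\xi)\le\sqrt2\,\omega_\delta(\xi),\qquad \partial_\delta\omega_\delta\ge-\frac{\omega_\delta}{2\delta},\qquad \omega_\delta'(\xi)\le\frac{m(1/\xi)}{32}\ \text{ for }\xi\le1 .
\end{equation}

Let $\vartheta=e^{-64R}$. Fix $\delta_0$ with $\delta_0^\vartheta\le\frac12$ and $\delta_0^{-\vartheta/2}\ge32\mu$. For $\eta\le\frac12$ we have $m(1/\eta)\ge1/(2\eta\log(1/\eta))$. Hence, for $\delta\le\delta_0$,
\begin{equation}\label{far}
\omega_\delta(\delta^\vartheta)>\frac1{64}\int_\delta^{\delta^\vartheta}\frac{d\eta}{\eta\log(1/\eta)}=R .
\end{equation}

Choose $\delta(0)<\delta_0$ with $R\,\delta(0)^{-\vartheta}>\|\partial_xu(0)\|_{L^\infty}$, and let
$$\dot\delta=\tfrac1{16}\,\delta^{1-\vartheta/2}(1-\delta/\delta_0).$$
Then $\delta$ increases and stays below $\delta_0$. Whatever its initial value, it exceeds $\delta_0/2$ for $t\ge T_1=64/\vartheta$. It therefore suffices to prove that
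\begin{equation}\label{strict}
u(t,x)-u(t,y)<\omega_{\delta(t)}(|x-y|)\qquad\text{for all }x\ne y\text{ in }\R.
\end{equation}
At $t=0$ this follows from \eqref{far} and concavity.

\underline{\textit{Step 2: First contact.}} On a compact time interval, \eqref{strict} holds for very small and for very large $|x-y|$. If it fails, there is thus a first time at which equality holds for some pair $x\ne y$. Write $\xi=|x-y|$ and $\omega=\omega_{\delta(t)}$. By \eqref{far}, $\xi<\delta^\vartheta$. Hence
\begin{equation}\label{big}
m(1/\xi)\ge\xi^{-1/2}\ge\delta^{-\vartheta/2}\ge32\mu .
\end{equation}
At the contact we have $\partial_xu(x)=\partial_xu(y)=\pm\omega'(\xi)$. So the transport term contributes at most $\omega(\xi)\omega'(\xi)$ to the time derivative of $u(x)-u(y)$.

To estimate the dissipation, let $p_s$ be the Poisson kernel of $\R$, and let $\Omega$ be the odd extension of $\omega$. Reflecting about $(x+y)/2$, we get
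\begin{align*}
p_s*u(x)-p_s*u(y)&\le\int_0^\infty\big[p_s(\eta-\tfrac\xi2)-p_s(\eta+\tfrac\xi2)\big]\,\omega(2\eta)\,d\eta\\
&=\int_0^\infty p_s(\eta)\big[\Omega(\xi+2\eta)+\Omega(\xi-2\eta)\big]\,d\eta .
\end{align*}
For $\eta\le\xi/2$, the last bracket is at most $2\omega(\xi)$, by concavity. For $\eta\ge\xi/2$, it is at most $\omega(2\xi)\le\sqrt2\,\omega(\xi)$. Also,
$$\int_{\xi/2}^\infty p_s\,d\eta=\frac1\pi\arctan\frac{2s}\xi\ge\frac14(1-e^{-s/\xi}).$$
Since $m(\Lambda)u=\int(u-p_s*u)\,\Pi(ds)$, it follows that
$$m(\Lambda)u(x)-m(\Lambda)u(y)\ge\frac{2-\sqrt2}4\,\omega(\xi)\,m(1/\xi)\ge\frac18\,\omega(\xi)\,m(1/\xi).$$

By \eqref{om} and \eqref{big}, we conclude that
$$\partial_t\big(u(x)-u(y)-\omega_{\delta(t)}(\xi)\big)\le\omega(\xi)\Big(\omega'(\xi)+\mu+\frac{\dot\delta}{2\delta}-\frac{m(1/\xi)}8\Big)\le-\frac{\omega(\xi)\,m(1/\xi)}{32}<0 .$$
This is impossible at a first contact.
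\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
\underline{\textit{Step 1: The attractor.}} A function which is bounded in $C^{1/2}$ and has bounded variation satisfies
$$\int_\T|u(x+\xi)-u(x)|^2dx\le C|\xi|^{3/2}.$$
It is therefore bounded in $H^{2/3}$. Since $\frac23>\frac32-\frac9{10}$, Proposition \ref{gev} applies with $\gamma=\frac9{10}$ and $s_0=\frac23$.

Start from any positive time within the lifespan of $u$. Then \eqref{ole}, Lemma \ref{mod} and Proposition \ref{gev} exclude blow-up in $H^2$. So all solutions are global.

Now start from $t=1$, with $R=2\pi(\mu+1)$. The same three results give a set $\mathcal B$, closed in $H^2$ and bounded in every $H^s$, such that
$$u(t)\in\mathcal B\qquad\text{for every solution and all }t\ge T_0=T_1+2 .$$
Thus $\mathcal B$ is a compact absorbing set. A continuous semigroup with such a set has a compact global attractor \cite[Chapter I]{Te}, and the attractor lies in $\mathcal B$. By invariance and Proposition \ref{gev}, applied with each $\gamma<1$, it is bounded in every Gevrey class of order greater than one.

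\underline{\textit{Step 2: The steady state is smooth.}} We use stability in a negative norm under a one-sided Lipschitz bound, as in \cite{Ta}. By \eqref{K}, $\partial_xu_*\le\mu$ in the sense of distributions. Let $u^\varepsilon$ be the solution with initial value $e^{-\varepsilon\Lambda}u_*$. The inequality $g'\le\mu g-g^2$ shows that $\partial_xu^\varepsilon\le\mu$ at all times.

Let $Z$ be the mean-zero primitive of $u^\varepsilon-u_*$, and put $b=(u^\varepsilon+u_*)/2$. Then $Z$ is Lipschitz, $\partial_xb\le\mu$, and
$$\partial_tZ+b\,\partial_xZ+m(\Lambda)Z-\mu Z$$
does not depend on $x$. Multiplying by $Z$ and integrating, we get
$$\frac d{dt}\|Z\|_0^2\le3\mu\|Z\|_0^2.$$
Hence $u^\varepsilon(T_0)\to u_*$ in $H^{-1}$ as $\varepsilon\to0$. Since $u^\varepsilon(T_0)\in\mathcal B$ and $\mathcal B$ is compact in $H^2$, we obtain $u_*\in\mathcal B$.

So $u_*$ is a smooth equilibrium, and it belongs to the global attractor. By Theorem \ref{T2}, it is not real analytic.
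\end{proof}

\end{document}
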